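\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{observation}[definition]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sink}{\mathrm{Sink}}
\newcommand{\Solve}{\mathrm{Solve}}

\title{Geometric Unique Sink Orientations with an Acyclic Dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A unique sink orientation (USO) orients the hypercube so that each face has exactly one sink. Symmetric positive definite linear complementarity problems, and through them linear programs, give rise to USOs known as D-cubes. These may contain directed cycles, but Gao, G\"artner and Lamperski showed that they satisfy a local acyclicity condition, property~L. We prove a global strengthening: the dual of every D-cube, obtained by inverting its outmap, is acyclic. This can be exploited algorithmically. Using vertex evaluations alone, we find the sink of any $n$-dimensional USO with an acyclic dual in expected time $\exp(O((n\log n)^{2/3}))$. We also show that only $2^{\Theta(2^n)}$ USOs have an acyclic dual, whereas $2^{\Theta(2^n\log n)}$ have property~L. Up to the constant in the exponent, no property of D-cubes that passes to inherited orientations is more selective. As a by-product, the number of acyclic USOs is $2^{\Theta(2^n)}$, which closes a gap left by Matou\v{s}ek.
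\end{abstract}

\section{Introduction}
Orient the edges of the $n$-dimensional hypercube so that each face contains exactly one sink. The result is a \emph{unique sink orientation} (USO). Stickney and Watson~\cite{StW} met such orientations in linear complementarity problems with a P-matrix, and Szab\'o and Welzl~\cite{SW} began their abstract study. The USOs that come from P-matrices are the \emph{P-cubes}. If the matrix is also symmetric, and hence positive definite, one speaks of a \emph{D-cube}. Linear programming reduces to finding the sink of a D-cube~\cite{GS}.

\paragraph{The algorithmic problem.}
An algorithm accesses a USO by \emph{vertex evaluations}, each of which reveals the directions of the edges at one vertex. The best known randomized algorithm for general USOs needs $O(1.44^n)$ evaluations to find the global sink~\cite{SW}. For acyclic USOs, $e^{2\sqrt n}$ suffice~\cite{G02}, recently improved to $e^{\sqrt{(2+o(1))n}}$ by Hansen and Zwick~\cite{HZ}. Balig\'acs, Disser and Mosis~\cite{BDM} proved that $n^{\Omega(\log n)}$ are necessary even in the acyclic case.

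The subexponential bounds do not apply to D-cubes, which can be cyclic~\cite{StW}. If the underlying numbers are available, then ratio tests provide improving steps, and G\"artner's algorithm for abstract optimization problems~\cite{G95} solves the problem with $e^{O(\sqrt n)}$ expected arithmetic operations. A vertex evaluation does not reveal the outcome of a ratio test, however. To our knowledge, no subexponential-time algorithm for D-cubes that uses only the orientation was known.

\paragraph{Counting USOs.}
One measure of the strength of a combinatorial property is the number of USOs that have it. Matou\v{s}ek~\cite{Mat} showed that there are $2^{\Theta(2^n\log n)}$ USOs, and that the number of acyclic ones is between $2^{2^{n-1}}$ and $(n+1)^{2^n}$. There are only $2^{\Theta(n^3)}$ P-cubes~\cite{FGKS}. All of them satisfy the Holt--Klee condition~\cite{GMR}, but so do doubly exponentially many other USOs~\cite{FGKS}.

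\paragraph{D-cubes satisfy property~L.}
Gao, G\"artner and Lamperski~\cite{GGL} attach to each vertex $V\subseteq[n]$ of a USO a directed graph on $[n]\setminus V$, the \emph{L-graph}. It has an arc $(i,j)$ if moving from $V$ to $V\cup\{i\}$ changes the direction of the edge along dimension $j$. Their main theorem says that D-cubes have \emph{property~L}, meaning that all L-graphs are acyclic. They ask whether this can speed up sink-finding, whether their lower bound of $2^{2^n-1}$ on the number of USOs with property~L can be improved significantly, and whether D-cubes are closed under taking inherited orientations. Since then, realizability has been exploited algorithmically for the special class of Matou\v{s}ek USOs~\cite{GWW}, but we know of no strengthening of property~L.

\paragraph{Our contribution: D-cubes have acyclic duals.}
The \emph{outmap} of a USO sends a vertex to the set of dimensions of its outgoing edges. It is a bijection, and its inverse is the outmap of another USO, the \emph{dual}. We call a USO \emph{co-acyclic} if its dual has no directed cycle. Our main result is that every D-cube is co-acyclic (Theorem~\ref{thm:main}). Co-acyclicity implies property~L (Corollary~\ref{cor:L}), and it goes beyond property~L in three ways.
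\begin{itemize}
\item It yields a subexponential algorithm. The sink of a co-acyclic USO can be found in expected time $\exp(O((n\log n)^{2/3}))$ (Theorem~\ref{thm:alg}).
\item It is much more selective. There are at most $8^{2^n-1}$ co-acyclic USOs, and the same bound holds for acyclic USOs (Theorem~\ref{thm:count}). In contrast, $2^{\Theta(2^n\log n)}$ USOs have property~L, even if we demand it of all their isomorphic copies (Theorem~\ref{thm:countL}).
\item It passes to inherited orientations, and among properties of D-cubes that do so, its count is optimal up to a factor of $3$ in the exponent (Corollary~\ref{cor:optimal}). In particular, D-cubes themselves are not closed under this operation.
\end{itemize}

Section~\ref{sec:dual} characterizes co-acyclicity by a ranking of the vertices, and Section~\ref{sec:D} finds such a ranking for D-cubes. Sections~\ref{sec:count} and~\ref{sec:alg} contain the counting results and the algorithm. In Section~\ref{sec:inh}, we determine exactly which USOs are inherited from D-cubes and show that some co-acyclic USOs are not. Section~\ref{sec:outlook} lists what remains open.

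\section{Dual orientations, rankings and property~L}\label{sec:dual}
Vertices of the $n$-cube are subsets of $[n]=\{1,\dots,n\}$, and $\oplus$ denotes symmetric difference. We abbreviate $V\cup\{i\}$, $V\setminus\{i\}$ and $V\oplus\{i\}$ by $V+i$, $V-i$ and $V\oplus i$. A \emph{face} is an interval $[A,C]=\{V:A\subseteq V\subseteq C\}$, and its \emph{carrier} is $C\setminus A$. We identify an orientation with its outmap $\phi(V)=\{i:V\to V\oplus i\}$. Two sets \emph{agree on} $A$ if they have the same intersection with $A$.

By~\cite[Lemma 2.3]{SW}, a map $\phi:2^{[n]}\to2^{[n]}$ is the outmap of a USO if and only if
\begin{equation}\label{eq:SW}
(\phi(U)\oplus\phi(V))\cap(U\oplus V)\neq\emptyset\qquad\text{for all }U\neq V.
\end{equation}
Hence $V\mapsto\phi(V)\cap D$ maps each face with carrier $D$ bijectively onto $2^D$. In particular, each face has a unique source. By the symmetry of~\eqref{eq:SW}, the inverse $\phi^{-1}$ is a USO as well. It is known as the \emph{dual} of $\phi$; see~\cite{BG}.

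\begin{definition}
A USO $\phi$ is \emph{co-acyclic} if $\phi^{-1}$ has no directed cycle.
\end{definition}

To work with this notion, we translate it into a condition on $\phi$ itself.

\begin{definition}
For distinct vertices $U,V$ of a USO $\phi$, write $U\prec V$ if $\phi(U)$ and $\phi(V)$ agree on $U\setminus V$. A \emph{ranking} of $\phi$ is an injective function $g:2^{[n]}\to\R$ such that $U\prec V$ implies $g(U)<g(V)$.
\end{definition}

A ranking thus sharpens~\eqref{eq:SW}: if $g(U)>g(V)$, then the two outmap values already differ on $U\setminus V$.

\begin{theorem}\label{thm:ranking}
A USO is co-acyclic if and only if it has a ranking.
\end{theorem}

The proof rests on a criterion for reachability.

\begin{lemma}\label{lem:path}
Let $\psi$ be a USO, and suppose that $X\oplus Y\subseteq D$ and $\psi(Y)\cap D\subseteq\psi(X)$. Then $\psi$ has a directed path from $X$ to $Y$.
\end{lemma}

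\begin{proof}
We use induction on $|D|$ and may assume $X\neq Y$. By~\eqref{eq:SW}, some $i\in X\oplus Y$ lies in exactly one of $\psi(X)$ and $\psi(Y)$. By assumption, it lies in $\psi(X)$. Therefore $A:=\psi(Y)\cap D$ is contained in $D-i$.

Let $Z$ be the source of the face with carrier $A$ through $X\oplus i$. Then $i\in X\oplus Z\subseteq A+i$ and $A\subseteq\psi(X)\cap\psi(Z)$. So~\eqref{eq:SW} forces $i\notin\psi(Z)$, which means $Z\oplus i\to Z$. The induction hypothesis applies to the triples $(X,Z\oplus i,A)$ and $(Z,Y,D-i)$. It gives paths from $X$ to $Z\oplus i$ and from $Z$ to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranking}]
A ranking of $\phi$ exists exactly if the relation $\prec$ has no cycle. Let $\psi=\phi^{-1}$. For an edge $X\to X\oplus i$ of $\psi$, the vertices $V=\psi(X)$ and $U=\psi(X\oplus i)$ satisfy $\phi(U)\oplus\phi(V)=\{i\}$ and $i\notin U$. Hence
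\begin{equation}\label{eq:edge}
X\to Y\text{ in }\psi\quad\Longrightarrow\quad\psi(Y)\prec\psi(X),
\end{equation}
and a cycle of $\psi$ gives a cycle of $\prec$. Conversely, let $U\prec V$. With $X=\phi(V)$, $Y=\phi(U)$ and $D=X\oplus Y$, this says $\psi(Y)\cap D\subseteq\psi(X)$. By Lemma~\ref{lem:path}, $\psi$ has a path of positive length from $\phi(V)$ to $\phi(U)$. So a cycle of $\prec$ gives a cycle of $\psi$.
\end{proof}

In outmap notation, the L-graph of $V$ has an arc $(i,j)$, for distinct $i,j\notin V$, if $j\in\phi(V)\oplus\phi(V+i)$.

\begin{corollary}\label{cor:L}
Every co-acyclic USO has property~L.
\end{corollary}

\begin{proof}
Let $g$ be a ranking and $(i,j)$ an arc of the L-graph of $V$. Both $\phi(V+i)$ and $\phi(V+j)$ differ from $\phi(V)$ in $j$, so they agree on $\{j\}=(V+j)\setminus(V+i)$. Thus $g(V+j)<g(V+i)$, which rules out cycles.
\end{proof}

Here are some examples. For a matching $\M$ in the $n$-cube, let $\phi_\M$ exchange the two ends of every matching edge and fix all other vertices. This is the outmap of the orientation in which matching edges point up and all other edges point down. It is a USO~\cite{Mat}, and it is its own dual. The \emph{spinner} of~\cite{GGL} is of this form and has a directed cycle, so it is not co-acyclic.

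For $n=4$, match $[4]\setminus\{i,i+1\}$ with $[4]\setminus\{i\}$, with indices modulo $4$. These eight vertices form a directed cycle, so again $\phi_\M$ is not co-acyclic. But each L-graph has at most two arcs, and two opposite arcs would violate~\eqref{eq:SW}. So this USO has property~L.

For $J\subseteq[n]$ and $V\subseteq J$, let $\hat V$ be the sink of the face $[V,V\cup([n]\setminus J)]$. Then $\phi_J(V)=\phi(\hat V)$ defines a USO on $2^J$, called an \emph{inherited orientation} of $\phi$~\cite[Section 3]{SW}.

\begin{observation}\label{obs:closure}
Faces and inherited orientations of co-acyclic USOs are co-acyclic.
\end{observation}

\begin{proof}
The relation $\prec$ of a face is the restriction of that of the whole cube. If $U\prec V$ in $\phi_J$, then $\hat U\prec\hat V$ in $\phi$, because both outmap values are empty outside $J$.
\end{proof}

\section{D-cubes}\label{sec:D}
Let $M\in\R^{n\times n}$ be symmetric positive definite, and let $\qq\in\R^n$. For each $V\subseteq[n]$ there are unique vectors $\ww^V,\zz^V$ with
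\[
\ww^V=M\zz^V+\qq,\qquad w^V_i=0\ \ (i\in V),\qquad z^V_i=0\ \ (i\notin V).
\]
The vector $\qq$ is \emph{generic} if no $\ww^V+\zz^V$ has a zero entry; this excludes finitely many hyperplanes. For generic $\qq$,
\[
\phi(V)=\{i:w^V_i+z^V_i<0\}
\]
is a USO~\cite{StW}. The USOs of this form are the \emph{D-cubes}.

\begin{theorem}\label{thm:main}
Every D-cube is co-acyclic.
\end{theorem}

\begin{proof}
The function $f(\zz)=\frac12\zz^\top M\zz+\qq^\top\zz$ is strictly convex and has gradient $\ww^V$ at $\zz^V$. By genericity, $\zz^V$ has support $V$, so the points $\zz^V$ are distinct. Since $(\ww^V)^\top\zz^V=0$, strict convexity gives
\begin{equation}\label{eq:convex}
f(\zz^U)-f(\zz^V)>(\ww^V)^\top\zz^U=\sum_{i\in U\setminus V}w^V_iz^U_i\qquad\text{for }U\neq V.
\end{equation}
If $U\prec V$, then $w^V_i$ and $z^U_i$ have the same sign for all $i\in U\setminus V$, and so $f(\zz^U)>f(\zz^V)$. Hence $V\mapsto-f(\zz^V)$, with ties broken arbitrarily, is a ranking. Now apply Theorem~\ref{thm:ranking}.
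\end{proof}

Only differentiability and strict convexity of $f$ were used. The theorem therefore extends to the USOs of generic strictly convex programs in the sense of G\"artner and Schurr~\cite{GS}.

Geometrically, $\zz^V$ minimizes $f$ on the orthant whose negative coordinates are $\phi(V)$. So the dual orients each pair of adjacent orthants by the order in which a growing sublevel set of $f$ reaches them. The families of orthants that meet a convex set were studied by Lawrence~\cite{Law}, and Chalopin, Chepoi, Moran and Warmuth~\cite{CCMW} relate such families to shellings and to USOs.

\section{Counting}\label{sec:count}
Duality is a bijection between acyclic and co-acyclic $n$-cube USOs. Let $a_n$ denote their common number.

\begin{theorem}\label{thm:count}
We have $2^{2^n-1}\le a_n\le8^{2^n-1}$. Moreover, there is a constant $c\in[1,3]$ such that $a_n=2^{(c+o(1))2^n}$.
\end{theorem}

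The upper bound is the new part. For a ranking $g$ and $W\neq\emptyset$, let $\pi_g(W)$ be the vertex of largest rank among the $W-j$ with $j\in W$.

\begin{lemma}\label{lem:parent}
If $g$ is a ranking of $\phi$, then $\phi(W)$ and $\phi(\pi_g(W))$ agree on $\pi_g(W)$.
\end{lemma}

\begin{proof}
Let $\pi_g(W)=W-j$ and $i\in W-j$. Since $g(W-j)>g(W-i)$, we do not have $W-j\prec W-i$. So $\phi(W-j)$ differs from $\phi(W-i)$ in $i$. The same is true of $\phi(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $N=2^n-1$. A USO is determined by the sets $\phi(W)\cap W$, since these give the direction of each edge at its upper end. By Lemma~\ref{lem:parent} and induction on $|W|$, a co-acyclic USO is therefore determined by the map $\pi_g$ and one further bit for each $W\neq\emptyset$.

We claim that $\pi_g$ is determined by the sizes of its fibers. (In the same way, an acyclic orientation is determined by its outdegrees.) If $\pi_g$ and $\pi_{g'}$ take each value equally often, then
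\[
\sum_{W\neq\emptyset}g(\pi_g(W))=\sum_{W\neq\emptyset}g(\pi_{g'}(W)).
\]
Each term on the left is at least the corresponding term on the right. So all terms are equal, and $\pi_g=\pi_{g'}$ because $g$ is injective. The fiber sizes are $N$ nonnegative integers with sum $N$, for which there are $\binom{2N-1}{N}\le4^N$ possibilities. Hence $a_n\le4^N2^N$.

Joining two acyclic facets by edges that all point the same way gives the well-known inequality $a_{n+1}\ge2a_n^2$. So $2^{-n}\log_2(2a_n)$ is nondecreasing. It equals $1$ for $n=1$ and never exceeds $3$, which proves the remaining claims.
\end{proof}

Property~L, on the other hand, does not lower the order of the exponent.

\begin{theorem}\label{thm:countL}
For $n\ge4$, there are at least $(4n)^{2^{n-4}}$ $n$-cube USOs all of whose isomorphic copies have property~L.
\end{theorem}

\begin{proof}
For a matching $\M$ and a vertex $X$, let $\Gamma(X)$ be the directed graph on $[n]$ with an arc $(i,j)$, $i\neq j$, whenever $\{X\oplus i,X\oplus i\oplus j\}\in\M$. Its outdegrees are at most $1$. Call $\M$ \emph{good} if all $\Gamma(X)$ are acyclic.

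Let $\M$ be good. Up to renaming dimensions, each L-graph of an isomorphic copy of $\phi_\M$ is a subgraph of some graph $\Lambda(X)$ on $[n]$, where $\Lambda(X)$ has an arc $(i,j)$, $i\neq j$, if exactly one of $X$ and $X\oplus i$ is matched along dimension $j$. If $X$ is unmatched, then $\Lambda(X)=\Gamma(X)$. If $X$ is matched along $k$, then the two graphs differ only in arcs that end in $k$, and no arc starts in $k$. In both cases $\Lambda(X)$ is acyclic.

It remains to count good matchings. Let $s=2^{n-4}$, so that the cube has $8ns$ edges, and let $\M$ be good with $|\M|<s$. At most $2ns$ edges have a matched endpoint. Adding any other edge $e$ to $\M$ adds at most one arc $(i,j)$ to each $\Gamma(X)$, and its tail $i$ had outdegree $0$ before. This arc closes a cycle only if the maximal path from $j$ in $\Gamma(X)$ ends in $i$. In that case, $X$ and the first arc of this path determine $e$. The graphs $\Gamma(X)$ have $2(n-1)|\M|\le2ns$ arcs in total. So at least $4ns$ edges extend $\M$ to a good matching, and there are at least $(4ns)^s/s!\ge(4n)^s$ good matchings of size $s$.
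\end{proof}

The cube has only $2^nn!$ automorphisms. By Theorem~\ref{thm:count}, almost none of these USOs has even one co-acyclic isomorphic copy.

\section{Finding the sink}\label{sec:alg}
We count a vertex evaluation as one step.

\begin{theorem}\label{thm:alg}
There is a randomized algorithm that finds the sink of every co-acyclic $n$-cube USO, and hence of every D-cube, in expected time $\exp(O((n\log n)^{2/3}))$ and polynomial space. It accesses the USO only through vertex evaluations.
\end{theorem}

The algorithm is a recursive procedure $\Sink$ that takes a face and returns its sink. We identify the current face with a cube $2^G$, where $|G|\le n$. Let $\phi$ be its outmap and $g$ a ranking, which exists by Observation~\ref{obs:closure}. The ranking appears only in the analysis.

For $H\subseteq G$, let $S(H)$ be the sink of $[\emptyset,H]$. Call a vertex $B$ \emph{feasible} if $\phi(B)\cap B=\emptyset$. Each $S(H)$ is feasible.

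\begin{lemma}\label{lem:feasible}
Let $H\subseteq G$.
\begin{itemize}
\item[(a)] If $B\subseteq H$ is feasible and $B\neq S(H)$, then $g(B)<g(S(H))$.
\item[(b)] For $k\in H$, the statements $S(H-k)=S(H)$, $k\notin S(H)$ and $k\notin\phi(S(H-k))$ are equivalent.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), both $\phi(B)$ and $\phi(S(H))$ are disjoint from $B$, so $B\prec S(H)$. Part (b) follows from the uniqueness of the sinks of $[\emptyset,H]$ and $[\emptyset,H-k]$.
\end{proof}

This is the structure of an LP-type problem~\cite{MSW}. We will use the strategy of Kalai~\cite{Kal} and G\"artner~\cite{G95}: collect many facets in which a good feasible vertex is known, and recurse into a random one. Their algorithms rely on a cheap step that improves a feasible vertex $C$ with an outgoing edge $k$, and we have no such step. Instead, we compute $S(C+k)$ from scratch. This is affordable only if $C$ is substantially smaller than $G$. The new idea is that vertices close to $G$ are few enough to be enumerated, so that the facets that would produce them can be avoided in advance.

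\paragraph{The algorithm.}
Fix an integer $m\ge1$ for the whole recursion. Call a vertex $B$ \emph{high} if $|G\setminus B|\le4m$, and put
\[
E(H)=\{k\in H:S(H-k)\text{ is high}\}.
\]
By evaluating all high vertices, we can in time $n^{O(m)}$ compute $E(H)$, decide whether $S(H)$ is high, and find $S(H)$ if it is. A \emph{hint} is a feasible vertex $B$ with $|G\setminus B|\ge4m$. Let $p_r=2^{r+2}m$ and $R=\lceil\log_2n\rceil$.

If $|G|\le4m$, then $\Sink$ evaluates all vertices. Otherwise it returns $\Solve(G,\emptyset,R)$, where $\Solve(H,B,r)$ is the following procedure. It expects $|G\setminus H|\le m$ and a hint $B\subseteq H$, and it returns $S(H)$. The \emph{run} of a call consists of that call and all calls to $\Solve$ nested in it, in chronological order. Calls to $\Sink$ are treated as black boxes, so what happens inside them is not part of the run.

\begin{enumerate}
\item If $|G\setminus H|=m$, return $\Sink([\emptyset,H])$. Otherwise, if $S(H)$ is high, return it. Otherwise, if $|E(H)|\ge m$, return $\Sink([E(H),H])$.
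\item If $r=0$, let $P=G\setminus B$. If $r>0$, call $\Solve(H,B,r-1)$ and maintain the union $P$ of the sets $G\setminus B'$, where $B'$ ranges over the hints of the calls in its run. Interrupt this run as soon as $|P|\ge p_r$. If it ends without interruption, return its result.

For each $k\in P$, remember a hint $B_k$ that put $k$ into $P$.
\item Choose $k$ uniformly at random from $P'=(P\cap H)\setminus E(H)$. Let $C=\Solve(H-k,B_k,r)$.
\item If $k\notin\phi(C)$, return $C$. Otherwise let $B^+=\Sink([\emptyset,C+k])$ and return $\Solve(H,B^+,r)$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
The call $\Solve(H,B,r)$ returns $S(H)$. Each hint $B'$ in its run satisfies $B'\subseteq H$ and $g(B')\ge g(B)$. Each face passed to $\Sink$ has dimension at most $|G|-m$.
\end{lemma}

\begin{proof}
By induction on $|G|$, we may assume that $\Sink$ is correct on smaller faces. Within the current cube, we use lexicographic induction on $(r,|H|,-g(B))$.

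If $S(H)$ is not high, then $E(H)\subseteq S(H)$ by Lemma~\ref{lem:feasible}(b). So step~1 is correct, and its faces have dimension at most $|G|-m$. If we reach step~3, then $|P|\ge p_r$, $|G\setminus H|<m$ and $|E(H)|<m$. Hence
\begin{equation}\label{eq:pool}
|P'|\ge p_r-2m\ge p_r/2.
\end{equation}
By induction, $B_k\subseteq H-k$, $g(B_k)\ge g(B)$ and $C=S(H-k)$. If $k\notin\phi(C)$, then $C=S(H)$ by Lemma~\ref{lem:feasible}(b).

Now let $k\in\phi(C)$. Since $k\notin E(H)$, the vertex $C$ is not high, so $|G\setminus(C+k)|\ge4m$. Thus the face in step~4 is small enough, and $B^+\subseteq H$ is a hint. As $B^+\neq C$, Lemma~\ref{lem:feasible}(a) gives
\begin{equation}\label{eq:progress}
g(B^+)>g(S(H-k))\ge g(B_k)\ge g(B).
\end{equation}
So the induction hypothesis covers the last call as well.
\end{proof}

\begin{lemma}\label{lem:calls}
The expected number of calls in the run of $\Solve(G,\emptyset,R)$ is at most some $K=\exp(O(\sqrt{m\log n}+\log n))$.
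\end{lemma}

\begin{proof}
Say that a call is \emph{$h$-early} in a run if the sets $G\setminus B'$, taken over the hints $B'$ of all calls of the run up to and including this one, cover at most $h$ elements. Let $t_r(d,h)$ be the largest expected number of $h$-early calls in the run of any $\Solve(H,B,r)$ with $|G\setminus H|=m-d$. Then $t_r(0,h)\le1$, and $t_r(d,h)=0$ for $h<0$. Set $t_{-1}=0$. We claim that for $d\ge1$ and $h\ge0$,
\begin{equation}\label{eq:rec}
t_r(d,h)\le2+t_{r-1}(d,p_r)+t_r(d-1,h)+\frac2{p_r}\sum_{i\ge1}t_r(d,h-i).
\end{equation}
The constant $2$ accounts for the call itself and for the call that triggers the interruption in step~2. All other calls of step~2 are $p_r$-early in the run started there. An $h$-early call made in step~3 is also $h$-early in the run started there.

For step~4, condition on the outcome of step~2, and list $P'$ as $k_1,k_2,\dots$ in nondecreasing order of $g(S(H-k_j))$. Suppose that $k=k_i$, which by~\eqref{eq:pool} has probability at most $2/p_r$. Let $B'$ be any hint in the run started in step~4. By~\eqref{eq:progress} and Lemma~\ref{lem:correct}, we have $B'\subseteq H$ and $g(B')>g(S(H-k_j))$ for all $j\le i$. By Lemma~\ref{lem:feasible}(a), $B'$ contains $k_1,\dots,k_i$. So these $i$ elements, which were covered earlier, are never covered by this run. An $h$-early call made in step~4 is therefore $(h-i)$-early in the run started there. This proves~\eqref{eq:rec}.

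Let $\kappa\ge6$, $\lambda=(1-3/\kappa)^{-1}\le e^{6/\kappa}$ and $\gamma=3\kappa e^{2\kappa}$. We show by induction on $(r,d,h)$ that
\[
t_r(d,h)\le\Phi:=\gamma^{r+1}\lambda^de^{\kappa h/p_r}.
\]
This is clear if $h<0$ or $d=0$. Otherwise, the first two terms in~\eqref{eq:rec} sum to at most $3\gamma^r\lambda^de^{2\kappa}\le\Phi/\kappa$. The third is at most $(1-3/\kappa)\Phi$. The last is at most $2\Phi/\kappa$, because $\sum_{i\ge1}e^{-\kappa i/p_r}\le p_r/\kappa$. These bounds add up to $\Phi$.

Every call is $n$-early, and $t_R(m,n)\le\exp(O(\kappa\log n+m/\kappa))$. Now take $\kappa=6+\sqrt{m/\log n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $T(\nu)$ be the largest expected time of $\Sink$ on a face of dimension at most $\nu$. Each call to $\Solve$ directly invokes $\Sink$ at most once and does $n^{O(m)}$ other work. By Lemmas~\ref{lem:correct} and~\ref{lem:calls},
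\[
T(\nu)\le K\bigl(n^{O(m)}+T(\nu-m)\bigr)\quad\text{for }\nu>4m,\qquad T(4m)\le n^{O(m)}.
\]
Hence $T(n)\le n^{O(m)}K^{n/m}$. For $m=\lceil n^{2/3}(\log n)^{-1/3}\rceil$, both factors are $\exp(O((n\log n)^{2/3}))$. The last call in step~4 can be implemented as a loop, so the recursion has polynomial depth, and each active call stores $O(n)$ vertices.
\end{proof}

Theorem~\ref{thm:alg} bounds the running time. If only vertex evaluations are counted, then the halving algorithm from learning theory~\cite{Lit} does much better on any small class of USOs. We record the argument, since we have not seen it stated.

\begin{observation}\label{obs:halving}
The sink of a USO from a known class $\mathcal C$ can be found with at most $1+\log_2|\mathcal C|$ vertex evaluations. For P-cubes, this is $O(n^3)$.
\end{observation}

\begin{proof}
Call the members of $\mathcal C$ that are consistent with all answers so far \emph{candidates}. If at some vertex no outmap value is shared by more than half of the candidates, evaluate that vertex. Otherwise, the majority values at any two vertices occur together in some candidate. They therefore satisfy~\eqref{eq:SW} and form a USO, and we evaluate its sink. Each evaluation finds the sink or removes at least half of the candidates.
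\end{proof}

We know of no efficient way to choose these evaluations.

\section{Inherited orientations}\label{sec:inh}
The product algorithm of~\cite{SW} applies to classes that are closed under faces and inherited orientations. Co-acyclic USOs form such a class, and we now ask how much smaller such a class could be while still containing the D-cubes. The following definition extracts the data in~\eqref{eq:convex}. Inequalities of this kind go back to Afriat~\cite{Afr}.

\begin{definition}
A \emph{convex realization} of an $n$-cube USO $\phi$ assigns to each vertex $V$ a number $f_V$ and vectors $\xx^V,\yy^V\in\R^n$ with supports $V$ and $[n]\setminus V$, respectively, such that $\phi(V)=\{i:x^V_i+y^V_i<0\}$ and
\begin{equation}\label{eq:afriat}
f_U-f_V>(\yy^V)^\top\xx^U\qquad\text{for all }U\neq V.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:inherited}
A USO is an inherited orientation of a D-cube if and only if it has a convex realization.
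\end{theorem}

\begin{proof}
For an inherited orientation on $2^J$ of a D-cube, let $\xx^V$ and $\yy^V$ be the restrictions of $\zz^{\hat V}$ and $\ww^{\hat V}$ to $J$, and let $f_V=f(\zz^{\hat V})$. All omitted coordinates are nonnegative, so~\eqref{eq:convex} implies~\eqref{eq:afriat}.

Conversely, take a convex realization of $\phi$. Besides $\xx\in\R^n$, we use one new variable $u_W$ for each $W\subseteq[n]$. For small $\delta>0$, put $\pp^W=\xx^W-\delta\yy^W$, $\alpha_W=1-\delta f_W$ and
\[
F(\xx,\uu)=\frac12\Bigl\|\xx-\sum_Wu_W\pp^W\Bigr\|^2+\frac12\Bigl(\sum_W\alpha_Wu_W\Bigr)^2+\frac{\delta^2}2\|\uu\|^2+\sum_W\beta_Wu_W,
\]
where $\beta_W=\delta(\yy^W)^\top\pp^W-\alpha_W^2-\delta^2=-\alpha_W^2+O(\delta^2)$. The Hessian $M$ of $F$ is positive definite. Let $\qq$ be the coefficient vector of the linear part of $F$.

Consider the point $\zz=(\xx^V,\ee_V)$, where $\ee_V$ is the unit vector for $u_V$. There we have $\nabla_\xx F=\delta\yy^V$ and $\partial F/\partial u_V=0$. For $W\neq V$,
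\[
\frac{\partial F}{\partial u_W}=-\delta(\yy^V)^\top\pp^W+\alpha_W\alpha_V+\beta_W=\delta\bigl(f_W-f_V-(\yy^V)^\top\xx^W\bigr)+O(\delta^2),
\]
which is positive for small $\delta$. So $\zz$ and $\ww=\nabla F(\zz)$ are the vectors of Section~\ref{sec:D} for the vertex that consists of $V$ and the dimension of $u_V$. Their sum has no zero entry and is negative exactly on $\phi(V)$. These signs persist when we perturb $\qq$ slightly to make it generic. In the resulting D-cube, this vertex is $\hat V$, and the inherited orientation on $2^{[n]}$ is $\phi$.
\end{proof}

\begin{corollary}\label{cor:optimal}
Any class of USOs that contains all D-cubes and is closed under taking inherited orientations has at least $2^{2^n-1}$ members of dimension $n$. In particular, the class of D-cubes is not closed under this operation.
\end{corollary}

\begin{proof}
Consider the $2^{2^n-1}$ \emph{recursively combed} USOs, in which the direction of an edge along dimension $i$ depends only on its position in the dimensions larger than $i$. For $U\neq V$, the largest element $i$ of $U\oplus V$ then lies in $\phi(U)\oplus\phi(V)$.

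Choose $|x^V_j|=1$ for $j\in V$ and $|y^V_j|=2\cdot4^j$ for $j\notin V$, with the signs prescribed by $\phi$, and let $f_V=\sum_{j\notin V}4^j$. In $f_U-f_V-(\yy^V)^\top\xx^U$, each $j\in U\oplus V$ contributes $4^j$ or $-3\cdot4^j$, and all other $j$ contribute $0$. The largest element $i$ contributes $4^i>3\sum_{j<i}4^j$. So~\eqref{eq:afriat} holds, and Theorem~\ref{thm:inherited} applies. The last claim follows since there are only $2^{O(n^3)}$ D-cubes~\cite{FGKS}.
\end{proof}

One might now hope that the co-acyclic USOs are exactly those inherited from D-cubes. This is false. Our example is in the spirit of Lawrence's nonrealizable lopsided set~\cite{Law}, and it is built with the product and replacement constructions of Schurr and Szab\'o~\cite{SS}.

\begin{theorem}\label{thm:nonconvex}
There is a co-acyclic $8$-cube USO without a convex realization.
\end{theorem}

\begin{proof}
We construct the dual $\psi$. Write the vertices of the $8$-cube as triples $(B,Q,c)$. Here $B\subseteq[4]$ accounts for four dimensions, a closed quadrant $Q$ of the plane for two more, and $c\in\{0,1,2,3\}$ runs cyclically around a square. Indices $k\in[4]$ are taken modulo $4$. Let $Q_k=(+,+)$ and $Q'_k=(+,-)$ for odd $k$, and let $Q_k=(-,-)$ and $Q'_k=(-,+)$ for even $k$. Call a pair $(B,Q)$ \emph{late} if it has one of the forms
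\[
(\emptyset,Q),\qquad(\{k\},Q)\text{ with }Q\neq Q_k,\qquad(\{k,k+1\},Q'_k),
\]
and \emph{early} otherwise. We orient the edges as follows.
\begin{itemize}
\item Edges that change $B$ point to the larger set if $c=2$, and to the smaller set otherwise.
\item Edges that change $Q$ point away from $Q_k$ if $B=\{k\}$, towards $Q'_k$ if $B=\{k,k+1\}$, and towards $(+,+)$ otherwise.
\item Edges that change $c$ are oriented $1\to2\to3$, together with $0\to1$ and $0\to3$ for early pairs, and $1\to0$ and $3\to0$ for late pairs.
\end{itemize}

We check~\eqref{eq:SW} for two distinct vertices. The two orientations of the $c$-square are USOs with the same outmap value at $c=2$, which settles the case where exactly one vertex has $c=2$. In all other cases, the first of $B,Q,c$ in which the vertices differ is oriented by the same USO at both of them. So $\psi$ is a USO.

Each layer with constant $c$ is acyclic. In layer $0$, no edge leads from a late pair to an early one. Hence no edge goes backwards in the sequence that consists of the early part of layer $0$, the layers $1,2,3$, and the late part of layer $0$. So $\psi$ is acyclic, and $\phi=\psi^{-1}$ is co-acyclic. Moreover, for $l\in\{k,k+1\}$ and $B\subseteq\{k,k+1\}$, there is a directed path in $\psi$ through
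\begin{equation}\label{eq:route}
(\{l\},Q_l,0),\quad(\{l\},Q_l,2),\quad(\{k,k+1\},Q'_k,2),\quad(\{k,k+1\},Q'_k,0),\quad(B,Q'_k,0).
\end{equation}

Suppose that $\phi$ has a convex realization. The convex function $f(\xx)=\max_V(f_V+(\yy^V)^\top\xx)$ satisfies $f(\xx^V)=f_V$ by~\eqref{eq:afriat}. Identify each vertex $X$ of $\psi$ with the closed orthant in which the coordinates in $X$ are nonpositive and the others nonnegative. For $V=\psi(X)$, this orthant contains both $\xx^V$ and $\yy^V$, so the minimum of $f$ on it is $f_V$. Since $U\prec V$ implies $f_U>f_V$, it follows from~\eqref{eq:edge} that these minima increase strictly along the edges of $\psi$.

Let $\uu_k$ minimize $f$ on the orthant $(\{k\},Q_k,0)$. By convexity and~\eqref{eq:route}, the segment from $\uu_k$ to $\uu_{k+1}$ misses every orthant $(B,Q'_k,0)$ with $B\subseteq\{k,k+1\}$. Any point of this segment whose projection to the plane of the quadrants lies in $Q'_k$ would belong to one of these orthants. So the projected segment misses $Q'_k$, for every $k$. In particular, the projection of $\uu_k$ lies in the interior of $Q_k$, on a line through the origin of some slope $\sigma_k>0$. That the projected segment misses $Q'_k$ now means $\sigma_k>\sigma_{k+1}$. This gives the contradiction $\sigma_1>\sigma_2>\sigma_3>\sigma_4>\sigma_1$.
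\end{proof}

\section{Outlook}\label{sec:outlook}
Theorem~\ref{thm:alg} falls short of the bound $e^{O(\sqrt n)}$ known for acyclic USOs. The loss arises because each call to $\Sink$ discards the hints collected so far. Can the exponent $2/3$ be lowered to $1/2$? In the other direction, we do not know whether the superpolynomial lower bound of~\cite{BDM} extends to co-acyclic USOs. By Observation~\ref{obs:halving}, it does not extend to P-cubes. Our analysis needs a global ranking, so it also remains open whether property~L alone admits a subexponential algorithm.

On the structural side, we have not determined the constant $c$ in Theorem~\ref{thm:count}. Finally, Theorem~\ref{thm:nonconvex} shows that convexity imposes conditions beyond co-acyclicity. The slopes in its proof are the kind of quantity that a ratio test compares, so a combinatorial form of these conditions might lead to a faster algorithm for D-cubes.

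\end{document}
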